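\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{\bf An Elementary Proof of the Optimal Decay Rates for Abstract
Thermoelastic Systems of Cattaneo's Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the optimal polynomial decay rates found by
Deng, Han, Kuang and Zhang for an abstract thermoelastic system with Cattaneo's
law. On each spatial mode the system is an ordinary differential equation in
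four unknowns. The energy and two further quadratic forms yield one estimate
that contains all five decay rates, with or without an inertial term. Optimality
follows by testing against an eigenvector of the undamped equation. No resolvent
criterion, interpolation inequality or eigenvalue expansion is used. The
argument applies to all values of the physical constants, and it also gives the
exact rate when the wave speeds are equal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ be a self-adjoint, positive definite operator with compact resolvent on
an infinite-dimensional complex Hilbert space $H$. We are concerned with the
long-time behavior of the thermoelastic system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&u_{tt}+mA^\gamma u_{tt}+\sigma Au-A^\alpha\theta=0,\\
&\theta_t-A^{\beta/2}q+A^\alpha u_t=0,\\
&\tau q_t+q+A^{\beta/2}\theta=0,
\end{aligned}
\right.
\end{equation}
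for the displacement $u$, the temperature $\theta$ and the heat flux $q$. Here
$m\ge0$ and $\sigma,\tau>0$. The exponents $\alpha,\beta\in[0,1]$ measure the
strength of the coupling and of the heat conduction. The exponent $\gamma$ of
the inertial term lies in $(0,1]$ if $m>0$, and \emph{we set $\gamma=0$ if
$m=0$}.

The last equation in \eqref{sys} is Cattaneo's law, which becomes Fourier's law
when the relaxation time $\tau$ vanishes. The energy
\[
\mathcal E=\tfrac12\big(\sigma\|A^{1/2}u\|^2+\|u_t\|^2+m\|A^{\gamma/2}u_t\|^2
+\|\theta\|^2+\tau\|q\|^2\big)
\]
satisfies $\mathcal E'=-\|q\|^2$. Only the heat flux is damped, so \eqref{sys}
is indirectly damped in the sense of Russell \cite{russell}, and the question is
how fast the damping reaches the other unknowns.

For Fourier's law, this question was answered by Hao and Liu \cite{haoliu} when
$m=0$, and in \cite{FLR,KLF} when $m>0$. For Cattaneo's law, Fern\'andez Sare,
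Liu and Racke \cite{FLR} studied the region of exponential stability in 2019.
Han, Kuang and Zhang \cite{HKZ} then showed that equal wave speeds enlarge this
region, and found polynomial rates for particular exponents. The polynomial
rates in the range $2\alpha\le1+\beta$ were obtained by Deng, Han, Kuang and
Zhang \cite{DHKZ}, who later treated the range $2\alpha>1+\beta$ in
\cite{DHKZ2}. The proof in \cite{DHKZ} verifies the resolvent criterion of
Borichev and Tomilov \cite{BT} by contradiction and interpolation, in nine
separate cases. Optimality is deduced from expansions of the roots of a quartic
on twenty-three subregions, computed for $\sigma=2$, $\tau=1$ and $m\in\{0,1\}$.

In this paper, we prove the three main theorems of \cite{DHKZ} directly in the
time domain, using only the eigenbasis of $A$ and calculus. All the decay rates
come from Lemma~\ref{lem:upper}, and their optimality comes from
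Lemma~\ref{lem:lower}. The regions of parameters serve mainly to tell which of
three matrix entries is the largest.

The tools have well-known precedents. Building a Lyapunov function for each mode
is the energy method in Fourier space, used by Ide, Haramoto and Kawashima
\cite{IHK} for the Timoshenko system and by Racke and Ueda \cite{RU} for
thermoelastic plates. Our form $Q$ expresses the classical equipartition of
energy. Our form $P$ is a version of the Wronskian multiplier that Haraux and
Jendoubi \cite{HJ} used for the weakly coupled systems of Alabau, Cannarsa and
Komornik \cite{ACK}. Lower bounds in terms of eigenvectors of the undamped
operator appear in Chill \emph{et al.} \cite[Section~5]{CPSST}. A different
modal approach, which requires eigenvalue expansions and control of the
eigenvectors, was recently given by Ha \cite{Ha} for another coupled system.
What we add is a choice of forms that is sharp in all the regions at once,
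together with a second use of $Q$ that converts the decay of each mode into the
sharp polynomial rate. No result of these papers is needed in the proofs.

Section~\ref{sec:main} reduces the system to a family of matrices and states the
results. The decay rates are proved in Section~\ref{sec:upper} and their
optimality in Section~\ref{sec:lower}. Section~\ref{sec:ex} contains two
examples, and Section~\ref{sec:con} concludes.

\section{Preliminaries and Main Results}\label{sec:main}

Fix an orthonormal basis of $H$ consisting of eigenvectors of $A$, with
eigenvalues $0<\mu_1\le\mu_2\le\cdots\to\infty$. Let
$\cH=\cD(A^{1/2})\times\cD(A^{\gamma/2})\times H\times H$, with the norm
\[
\|(u,v,\theta,q)\|_{\cH}^2=\sigma\|A^{1/2}u\|^2+\|v\|^2+m\|A^{\gamma/2}v\|^2
+\|\theta\|^2+\tau\|q\|^2 .
\]
With $v=u_t$ and $U=(u,v,\theta,q)$, system \eqref{sys} reads $U'=\cA U$, where
\[
\cA U=\Big(v,\ -(I+mA^\gamma)^{-1}(\sigma Au-A^\alpha\theta),\
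-A^\alpha v+A^{\beta/2}q,\ -\tau^{-1}(q+A^{\beta/2}\theta)\Big).
\]
The powers of $A$ act termwise on eigenvector expansions, and
$\cD(\cA)=\{U\in\cH:\cA U\in\cH\}$. This is the operator studied in \cite{DHKZ}.

Throughout, $C$ and $\eps$ denote positive constants that depend only on
$\alpha,\beta,\gamma,m,\sigma,\tau$ and $\mu_1$. We write $f\lesssim g$ for
$f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. The Euclidean norm on
$\mathbb C^4$ is $|\cdot|$, and the inner product $\langle\cdot,\cdot\rangle$ is
linear in its first argument.

Consider a basis vector with eigenvalue $\mu$, and put $h=1+m\mu^\gamma$. If
$\hat u,\hat v,\hat\theta,\hat q$ are the coefficients of $U$ along this vector,
set $x=(\sqrt{\sigma\mu}\,\hat u,\sqrt h\,\hat v,\hat\theta,
\sqrt\tau\,\hat q)^\top$. In these coordinates \eqref{sys} becomes
\begin{equation}\label{ode}
x'=Mx,\qquad
M=M(\mu)=\begin{pmatrix}0&a&0&0\\-a&0&b&0\\0&-b&0&c\\0&0&-c&-d\end{pmatrix},
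\end{equation}
where the positive numbers $a,b,c,d$ are given by
\begin{equation}\label{abc}
a^2=\frac{\sigma\mu}{h}\asymp\mu^{1-\gamma},\qquad
b^2=\frac{\mu^{2\alpha}}{h}\asymp\mu^{2\alpha-\gamma},\qquad
c^2=\frac{\mu^\beta}{\tau},\qquad d=\frac1\tau .
\end{equation}
Every solution of \eqref{ode} satisfies the energy identity
\begin{equation}\label{energy}
(|x|^2)'=-2d|x_4|^2 .
\end{equation}

\begin{lemma}\label{lem:wp}
Let $2\alpha\le1+\beta$. Then $\|M^{-1}\|\lesssim1$. The operator $\cA$ has a
bounded inverse and generates a $C_0$-semigroup of contractions, and
\begin{equation}\label{sup}
\|e^{t\cA}\|=\sup_n\|e^{tM(\mu_n)}\|,\qquad
\|e^{t\cA}\cA^{-1}\|=\sup_n\|e^{tM(\mu_n)}M(\mu_n)^{-1}\| .
\end{equation}
\end{lemma}

\begin{proof}
The equation $Mx=y$ is solved successively by
\[
x_2=\frac{y_1}{a},\quad x_4=\frac{y_3}{c}+\frac{b}{ac}\,y_1,\quad
x_3=-\frac{y_4+dx_4}{c},\quad x_1=-\frac{y_2}{a}-\frac{b}{ac}\,(y_4+dx_4).
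\]
By \eqref{abc} we have $a,c\gtrsim1$ and $b\lesssim ac$, so $|x|\lesssim|y|$.
The coordinates $x$ identify $\cH$ unitarily with
$\ell^2(\mathbb N;\mathbb C^4)$, and $\cA$ with $\bigoplus_nM(\mu_n)$ on its
maximal domain. By \eqref{energy}, each $e^{tM(\mu_n)}$ is a contraction for
$t\ge0$. Hence $\cA$ generates $\bigoplus_ne^{tM(\mu_n)}$, and the remaining
assertions follow.
\end{proof}

\begin{definition}\label{def:stab}
The semigroup is \emph{exponentially stable} if
$\|e^{t\cA}\|\lesssim e^{-\eps t}$ for $t>0$. It is \emph{polynomially stable of
order $k\ge0$} if $\|e^{t\cA}\cA^{-1}\|\lesssim t^{-k}$ for $t>0$. We call this
order \emph{optimal} if
\[
\limsup_{t\to\infty}\,t^k\|e^{t\cA}\cA^{-1}\|>0 .
\]
\end{definition}

Thus optimality excludes every larger order, and even the bound $o(t^{-k})$.

\begin{definition}\label{def:regions}
For $(\alpha,\beta,\gamma)\in[0,1]^3$, we define the regions and orders
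\begin{align*}
V_1&=\{1\le2\alpha\le1+\beta,\ \ \beta+\gamma<2\alpha\},
 & k_1&=\frac{2\alpha-\gamma}{2(2\alpha-\beta-\gamma)},\\
V_2&=\{2\alpha<1,\ \ \beta+\gamma<1\},
 & k_2&=\frac{1-\gamma}{2(2-2\alpha-\beta-\gamma)},\\
V_3&=\{2\alpha<\beta+\gamma,\ \ \beta+\gamma\ge1\},
 & k_3&=\frac{1-\gamma}{2(\beta+\gamma-2\alpha)}.
\end{align*}
For $(\alpha,\beta)\in[0,1]^2$, we define
\begin{align*}
V_1^*&=\{1\le2\alpha\le1+\beta,\ \ \beta<2\alpha\},
 & k_1^*&=\frac{\alpha}{2\alpha-\beta},\\
V_2^*&=\{2\alpha<1\},
 & k_2^*&=\frac{1}{2(2-2\alpha-\beta)}.
\end{align*}
\end{definition}

All these regions lie in $\{2\alpha\le1+\beta\}$. They are the regions of
\cite{DHKZ}, boundary pieces included, except that we allow $\gamma=0$ and that
our $V_3$ also contains the segment $L_2=\{2\alpha<1,\ \beta=0,\ \gamma=1\}$.
The first two results are the decay theorems of \cite{DHKZ}.

\begin{theorem}\label{thm:inertia}
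If $m>0$ and $(\alpha,\beta,\gamma)\in V_j$, $j\in\{1,2,3\}$, then $e^{t\cA}$ is
polynomially stable of order $k_j$.
\end{theorem}

\begin{theorem}\label{thm:noinertia}
If $m=0$ and $(\alpha,\beta)\in V_j^*$, $j\in\{1,2\}$, then $e^{t\cA}$ is
polynomially stable of order $k_j^*$.
\end{theorem}

To discuss optimality, put $m_*=m$ if $m>0$ and $m_*=1$ if $m=0$, so that
$h/\mu^\gamma\to m_*$ as $\mu\to\infty$. By the \emph{equal-speed case} we mean
\begin{equation}\label{equal}
2\alpha<1=\beta+\gamma\qquad\text{and}\qquad\sigma\tau=m_* .
\end{equation}

\begin{theorem}\label{thm:opt}
{\rm(i)} Unless \eqref{equal} holds, the orders in Theorems~\ref{thm:inertia}
and~\ref{thm:noinertia} are optimal.

{\rm(ii)} Suppose that \eqref{equal} holds, and let
$r=\max\{\gamma,1-2\gamma\}-2\alpha$. If $m=0$ or $r\le0$, then $e^{t\cA}$ is
exponentially stable. Otherwise it is polynomially stable of optimal order
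$(1-\gamma)/(2r)$.
\end{theorem}

\begin{remark}
Part (i) is the optimality theorem of \cite{DHKZ}. Its proof in
\cite[Section~5]{DHKZ} assumes different wave speeds, written $\sigma\tau\ne1$,
and works with $m\in\{0,1\}$, for which $m_*=1$. Part (ii) is a supplement
showing that \eqref{equal} has to be excluded. Indeed, $r<1-2\alpha$ for
$0<\gamma<1$, so the decay is then strictly faster than $t^{-k_3}$. In
particular, for general $m>0$ the condition $\sigma\tau\ne1$ must be replaced by
$\sigma\tau\ne m$. That equal speeds can restore exponential stability was
discovered in \cite{HKZ}.
\end{remark}

\begin{remark}
On the face $\gamma=1$ of $V_3$ we have $k_3=0$, and Theorem~\ref{thm:opt} says
that $\|e^{t\cA}\cA^{-1}\|$ does not tend to zero. This covers the segment
$L_2$, which was left open in \cite{DHKZ}. Each orbit still tends to zero, by
\eqref{est1} below and dominated convergence.
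\end{remark}

The slice $\gamma=0$ of $V_1$ is $V_1^*$, and there $k_1=k_1^*$. The slices of
$V_2$ and $V_3$ are the parts $\beta<1$ and $\beta=1$ of $V_2^*$, and there
$k_2=k_2^*$ and $k_3=k_2^*$, respectively. So the case $m=0$ needs no separate
treatment. \emph{From now on, $m\ge0$ and $(\alpha,\beta,\gamma)\in V_j$ for
some $j\in\{1,2,3\}$.}

\section{Polynomial Stability of the System with or without an Inertial Term
(Proof of Theorems~\ref{thm:inertia} and~\ref{thm:noinertia})}\label{sec:upper}

In this section we show that each mode decays on a time scale $\kappa^2$, and
that $M^{-1}$ reduces its slowly decaying part by a factor $\omega$, where
\[
\delta=a^2+b^2-c^2,\qquad
\kappa=1+\frac{|\delta|+a+b+c}{bc},\qquad
\omega=\begin{cases}b&\text{in }V_1,\\ a&\text{in }V_2\cup V_3.\end{cases}
\]

\begin{lemma}\label{lem:upper}
For all $\mu\ge\mu_1$ and $t\ge0$,
\begin{align}
\|e^{tM}\|&\lesssim e^{-\eps t/\kappa^2},\label{est1}\\
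\|e^{tM}M^{-1}\|&\lesssim e^{-\eps t}+\omega^{-1}e^{-\eps t/\kappa^2}.
\label{est2}
\end{align}
\end{lemma}

\begin{proof}
Since $M$ is real, it suffices to consider real solutions $x$ of \eqref{ode}.

\emph{Step 1: two identities.} Let $S=\operatorname{diag}(1,-1,1,-1)$ and
\[
Q=\tfrac12\langle Sx,M^{-1}x\rangle,\qquad
P=\frac{c\,x_2x_3-a\,x_1x_4+b\,x_3x_4}{bc}.
\]
Then $|Q|\lesssim|x|^2$ by Lemma~\ref{lem:wp}, and $|P|\le\kappa|x|^2$. The
matrix $SM$ is symmetric, so $\langle SMx,M^{-1}x\rangle=\langle x,Sx\rangle$.
Therefore
\begin{equation}\label{Q}
Q'=\langle Sx,x\rangle=|x|^2-2x_2^2-2x_4^2 .
\end{equation}
Next, \eqref{ode} gives
\begin{align*}
(x_2x_3)'&=-a\,x_1x_3+b\,x_3^2-b\,x_2^2+c\,x_2x_4,\\
(x_1x_4)'&=a\,x_2x_4-c\,x_1x_3-d\,x_1x_4,\\
(x_3x_4)'&=-b\,x_2x_4+c\,x_4^2-c\,x_3^2-d\,x_3x_4 .
\end{align*}
The terms in $x_1x_3$ and $x_3^2$ cancel in $P'$, and we obtain
\begin{equation}\label{P}
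P'=-x_2^2+x_4\Big(x_4+\frac{ad\,x_1-\delta\,x_2-bd\,x_3}{bc}\Big)
\le-x_2^2+C\kappa|x||x_4| .
\end{equation}

\emph{Step 2: proof of \eqref{est1}.} Let $F=N\kappa^2|x|^2+2P-Q$, where $N$ is
a large constant. Then $F\asymp\kappa^2|x|^2$. By \eqref{energy}, \eqref{Q},
\eqref{P} and Young's inequality,
\[
F'\le-|x|^2+C\kappa|x||x_4|-2Nd\kappa^2x_4^2\le-\tfrac12|x|^2
\le-2\eps\kappa^{-2}F .
\]
Integration gives \eqref{est1}.

\emph{Step 3: proof of \eqref{est2}.} The first and third rows of \eqref{ode}
read $x_2=x_1'/a$ and $x_2=(cx_4-x_3')/b$. We use the former in $V_2\cup V_3$
and the latter in $V_1$, where $c\lesssim b$. In either case,
\[
|x_2|\lesssim\omega^{-1}|x'|+|x_4| .
\]
Let $L=N|x|^2-Q$. For large $N$ we have $L\asymp|x|^2$ and, by \eqref{energy}
and \eqref{Q},
\[
L'=-|x|^2+2x_2^2+(2-2Nd)x_4^2\le-|x|^2+C\omega^{-2}|x'|^2 .
\]
Now take $x(t)=e^{tM}M^{-1}y$ with $|y|=1$. Then $L(0)\lesssim1$, and
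$x'(t)=e^{tM}y$ is bounded by \eqref{est1}. After decreasing $\eps$, we get
\[
L'\le-3\eps L+C\omega^{-2}e^{-2\eps t/\kappa^2}.
\]
As $\kappa\ge1$, integration yields
$L(t)\le e^{-3\eps t}L(0)+C\eps^{-1}\omega^{-2}e^{-2\eps t/\kappa^2}$, which
proves \eqref{est2}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:inertia} and~\ref{thm:noinertia}]
For fixed $k\ge0$ we have $e^{-\eps s}\lesssim s^{-k}$ for $s>0$. Hence
\eqref{est2} implies
\begin{equation}\label{poly}
\|e^{tM}M^{-1}\|\lesssim\big(1+\omega^{-1}\kappa^{2k}\big)\,t^{-k},\qquad t>0 .
\end{equation}
Put $\Lambda=\max\{a,b,c\}$ and $K=\Lambda^2/(bc)\ge1$. Since $\Lambda\gtrsim1$,
we have $\kappa\lesssim K$. From \eqref{abc} we read off the following sizes, in
the sense of $\asymp$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &\Lambda&\omega^2&K^2\\ \hline
V_1&b&\mu^{2\alpha-\gamma}&\mu^{2\alpha-\beta-\gamma}\\
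V_2&a&\mu^{1-\gamma}&\mu^{2-2\alpha-\beta-\gamma}\\
V_3&c&\mu^{1-\gamma}&\mu^{\beta+\gamma-2\alpha}
\end{array}
\]
Comparing with Definition~\ref{def:regions}, we see that
\begin{equation}\label{scale}
\omega\asymp K^{2k_j}\quad\text{in }V_j .
\end{equation}
Both theorems now follow from \eqref{sup} and \eqref{poly} with $k=k_j$.
\end{proof}

\section{Proof of Optimality of the Decay Rates
(Theorem~\ref{thm:opt})}\label{sec:lower}

We first show that an oscillation which barely involves the heat flux survives
for a long time. We then find such an oscillation in the undamped system. The
equal-speed case is treated last. We write $e_4=(0,0,0,1)^\top$, and $o(\cdot)$
refers to $\mu\to\infty$.

\subsection{A Lower Bound}

\begin{lemma}\label{lem:lower}
Let $\phi\in\mathbb C^4$ be a unit vector with
$M^\top\phi=-i\lambda\phi+\eta e_4$, where $\lambda>0$ and $\eta\in\mathbb C$.
Then
\[
\|e^{tM}M^{-1}\|\ge\frac1{2(\lambda+|\eta|)}
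\qquad\text{whenever }t\ge0\text{ and }2|\eta|^2t\le d .
\]
\end{lemma}

\begin{proof}
Let $x(t)=e^{tM}\phi$ and $g=\langle x,\phi\rangle$. Then $g(0)=1$ and
$g'=\langle x,M^\top\phi\rangle=i\lambda g+\bar\eta x_4$. By \eqref{energy},
$\int_0^t|x_4|^2\le1/(2d)$. The Cauchy--Schwarz inequality therefore gives
\[
|g(t)|\ge1-|\eta|\int_0^t|x_4|\ge1-|\eta|\sqrt{\frac t{2d}}\ge\frac12 .
\]
On the other hand, $|g(t)|=|\langle e^{tM}M^{-1}\phi,M^\top\phi\rangle|
\le(\lambda+|\eta|)\,\|e^{tM}M^{-1}\|$.
\end{proof}

\subsection{Eigenvectors of the Undamped System and Proof of Part (i)}
\label{sec:undamped}

Let $J$ be the skew-symmetric matrix obtained from $M$ by setting $d=0$. Then
$\det(i\lambda I-J)=p(\lambda^2)$, where
\[
p(z)=(z-a^2-b^2)(z-c^2)-b^2c^2 .
\]
This quadratic is positive at $0$ and negative at $a^2$ and at $a^2+b^2$. Its
roots $z_\pm$ have sum $a^2+b^2+c^2$, so
\[
0<z_-<a^2<a^2+b^2<z_+<a^2+b^2+c^2 .
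\]
Choose $\lambda=\sqrt{z_+}$ if $\delta\ge0$ and $\lambda=\sqrt{z_-}$ if
$\delta<0$. In both cases $|\lambda^2-c^2|\ge|\delta|$.

Let $\phi$ be a unit vector with $J\phi=i\lambda\phi$. It satisfies the
hypothesis of Lemma~\ref{lem:lower} with $\eta=-d\phi_4$. Eliminating $\phi_3$
from the last two rows, $-b\phi_2+c\phi_4=i\lambda\phi_3$ and
$-c\phi_3=i\lambda\phi_4$, gives $bc\,\phi_2=(c^2-\lambda^2)\phi_4$. Hence
\begin{equation}\label{eta}
|\delta|\,|\eta|\le d\,bc .
\end{equation}
We also claim that, for large $\mu$,
\begin{equation}\label{freq}
\lambda+|\eta|\lesssim\omega .
\end{equation}
Since $|\eta|\le d$ and $1\lesssim a\lesssim\omega$, this is clear if
$\delta<0$. If $\delta\ge0$, then $\lambda^2<2(a^2+b^2)$, and it remains to see
that $b\lesssim\omega$. In $V_1\cup V_2$ this holds because
$\omega\asymp\Lambda$. In $V_3$ it follows from $b=o(c)$ and $c^2\le a^2+b^2$.

Assume now that \eqref{equal} fails. In $V_1\cup V_2$ we have $c=o(\Lambda)$. In
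$V_3$ we have $\Lambda\asymp c$, $b=o(c)$ and
$a^2/c^2=\sigma\tau\mu^{1-\beta}/h$, so
\[
\lim_{\mu\to\infty}\frac{\delta}{c^2}=
\begin{cases}
-1&\text{if }\beta+\gamma>1,\\
\sigma\tau/m_*-1\ne0&\text{if }\beta+\gamma=1 .
\end{cases}
\]
Thus $|\delta|\gtrsim\Lambda^2$ for large $\mu$ in every region, and \eqref{eta}
gives $|\eta|\lesssim1/K$. For small $\eps$, Lemma~\ref{lem:lower} therefore
applies at the times $t_n=\eps K(\mu_n)^2$, which tend to infinity by the table
in Section~\ref{sec:upper}. By \eqref{sup}, \eqref{freq} and \eqref{scale},
\[
\|e^{t_n\cA}\cA^{-1}\|\gtrsim\omega(\mu_n)^{-1}\asymp t_n^{-k_j}
\]
for large $n$. This proves Theorem~\ref{thm:opt}(i), and completes the proof of
the results of \cite{DHKZ}. \qed

\begin{remark}
In \cite{DHKZ}, optimality is expressed through the growth of the resolvent. The
same vector gives that form as well. Let $\psi=(i\lambda I-M)^{-1}\phi$. Then
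$1=\langle(i\lambda I-M)\psi,\phi\rangle=-\bar\eta\psi_4$ and
$d|\psi_4|^2=\operatorname{Re}\langle\phi,\psi\rangle\le|\psi|$. Hence, in the
setting of part (i),
\[
\|(i\lambda I-M)^{-1}\|\ge d|\eta|^{-2}\gtrsim K^2\qquad\text{for large }\mu .
\]
Moreover $\lambda^2\ge a^2/2$, because $z_-z_+=a^2c^2$, and $z_+<2c^2$ when
$\delta<0$. If $\gamma<1$, it follows that $\lambda\to\infty$, while
$K^2\gtrsim\lambda^{1/k_j}$. If $\gamma=1$, then $\lambda$ stays bounded while
$K\to\infty$, so $\cA$ has spectrum on the imaginary axis. The inclusion
$i\mathbb R\subset\rho(\cA)$ stated in \cite[Section~2]{DHKZ} thus fails on this
face of $V_3$. We have not used that inclusion.
\end{remark}

\subsection{Equal Wave Speeds and Proof of Part (ii)}

Assume \eqref{equal}. The parameters then lie in $V_3$, with
$\omega=a\asymp c$ and $b=o(c)$. If $m=0$, then $a=c$, $\delta=b^2$ and
$b\gtrsim1$. Thus $\kappa\lesssim1$, and \eqref{est1} gives exponential
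stability.

Let $m>0$. Then $a^2-c^2=-c^2/h$, so
\begin{equation}\label{res}
\frac{\delta}{bc}=-\frac{c}{hb}+o(1),\qquad
\Big(\frac c{hb}\Big)^2\asymp\mu^{1-2\gamma-2\alpha},\qquad
\Big(\frac{a+b+c}{bc}\Big)^2\asymp\frac1{b^2}\asymp\mu^{\gamma-2\alpha}.
\end{equation}
Consequently $\kappa^2\lesssim1+\mu^r$. If $r\le0$, then \eqref{est1} again
gives exponential stability. If $r>0$, put $k=(1-\gamma)/(2r)$. Then
$\omega\asymp\mu^{rk}$, and \eqref{poly} gives polynomial stability of order
$k$.

For optimality, we need vectors as in Lemma~\ref{lem:lower} with
$|\eta|^2\lesssim\mu^{-r}$ and $\lambda+|\eta|\lesssim\omega$ for large $\mu$.
If $r=1-2\gamma-2\alpha$, the eigenvector of Section~\ref{sec:undamped} has
these properties, by \eqref{eta}, \eqref{freq} and \eqref{res}. If
$r=\gamma-2\alpha$, let $\phi$ be the normalization of $(1,i,0,ib/c)^\top$. Then
\[
M^\top\phi=-ia\phi+(ia-d)\phi_4e_4 ,
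\]
so $\lambda=a$ and $|\eta|\le(a+d)b/c\lesssim b\asymp\mu^{-r/2}$. In both cases,
Lemma~\ref{lem:lower} at the times $t_n=\eps\mu_n^r$ yields
$\|e^{t_n\cA}\cA^{-1}\|\gtrsim\omega(\mu_n)^{-1}\asymp t_n^{-k}$. \qed

\section{Examples}\label{sec:ex}

Two plate models illustrate the role of the constants. Let
$\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $\Delta$ be the
Dirichlet Laplacian on $H=L^2(\Omega)$, and let $A=\Delta^2$.

\medskip\noindent{\bf Example 1.} The system
\[
u_{tt}-m\Delta u_{tt}+\sigma\Delta^2u-\theta=0,\qquad
\theta_t+\Delta q+u_t=0,\qquad \tau q_t+q-\Delta\theta=0
\]
is the first example of \cite{DHKZ}. For $m>0$ it has
$(\alpha,\beta,\gamma)=(0,1,\frac12)\in V_3$, and the optimal order is $\frac16$
for all $m,\sigma,\tau$. For $m=0$ the optimal order is $\frac12$ if
$\sigma\tau\ne1$, whereas the decay is exponential if $\sigma\tau=1$.

\medskip\noindent{\bf Example 2.} Let $m>0$ and consider
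\[
u_{tt}-m\Delta u_{tt}+\sigma\Delta^2u-\theta=0,\quad
\theta_t-(-\Delta)^{1/2}q+u_t=0,\quad \tau q_t+q+(-\Delta)^{1/2}\theta=0 .
\]
Here $(\alpha,\beta,\gamma)=(0,\frac12,\frac12)\in V_3$. The optimal order is
$\frac14$ if $\sigma\tau\ne m$ and $\frac12$ if $\sigma\tau=m$. Equal speeds
improve the decay, but do not make it exponential.

\section{Conclusions}\label{sec:con}

The decay rates of \eqref{sys} are governed by two numbers attached to each
mode.
\begin{itemize}
\item Outside the equal-speed case, a mode has lifetime $K^2$, where
$K=\max\{a,b,c\}^2/(bc)$. The identities \eqref{energy}, \eqref{Q} and \eqref{P}
bound this lifetime from above, and an undamped eigenvector bounds it from
below.
\item The inverse of the generator reduces the long-lived part of the mode by
the factor $\omega$. The five orders of \cite{DHKZ} are all instances of the
relation $\omega\asymp K^{2k}$.
\end{itemize}
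The condition $2\alpha\le1+\beta$ enters through the uniform bound on $M^{-1}$,
and hence on $Q$. It would be interesting to adapt the argument to the range
$2\alpha>1+\beta$, where \cite{DHKZ2} leaves the sharpness of the rate open for
some exponents.

\end{document}
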